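\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz-cd}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
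\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\tPol}{\widetilde{\mathrm{Pol}}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Hodge index theorem for irregular $\sD$-modules]{A class version of the Hodge index theorem for holonomic $\sD$-modules with irregular singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a characteristic class version of the Hodge index theorem for all Hermitian self-dual holonomic $\sD$-modules on complex projective varieties, with no regularity assumption. The topological $L$-class of the de Rham complex, which depends on the Stokes data, is the normalized Todd class of a virtual coherent sheaf built from the associated wild Higgs sheaf. For Hodge modules this is the Brasselet-Sch\"urmann-Yokura conjecture, in the form recently proved by Tan. We also obtain an Atiyah-Meyer type formula for meromorphic connections with poles of arbitrary order.
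\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a compact K\"ahler manifold, the Hodge index theorem $\sigma=\chi_1$ follows from the hard Lefschetz theorem and the Hodge-Riemann relations. On projective varieties, these two results hold for pure Hodge modules by work of Saito, and for all semisimple holonomic $\sD$-modules by work of Sabbah \cite{Sa1} and Mochizuki \cite{M1}. In the Hodge-theoretic setting, the following refinement of the index theorem was proposed in \cite[Remark 5.4]{BSY}.

\begin{conjecture}\label{conj}
For a compact pure-dimensional complex algebraic variety $X$, the Goresky-MacPherson class $L_*(X)$ equals the intersection cohomology Hirzebruch class $IT_{1*}(X)$.
\end{conjecture}

Fern\'andez de Bobadilla, Pallar\'es and Saito \cite{FPS} proved this for rational homology manifolds. They introduced a transformation $\Pol$ from $K_0(\MHM(X))$ to the cobordism group $\Omega_\bR(X)$ of self-dual complexes. Aligholi, Maxim and Sch\"urmann \cite{AMS} studied the stronger identity
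\begin{equation}\label{H0}
L_*\circ\Pol=MHT_{1*},
\end{equation}
and verified it for variations of Hodge structure on compact smooth varieties and for the intersection complexes of, among others, toric varieties, Schubert varieties and threefolds. Tan \cite{Tan} has since proved \eqref{H0} in general.

The aim of this paper is to establish the class version in the full range in which the hard Lefschetz theorem is known on projective varieties, that is, for holonomic $\sD$-modules with arbitrary singularities. Let $W(X)$ be the Witt group of holonomic $\sD$-modules on $X$ with a nondegenerate Hermitian form, and let $K_0(X)$ be the Grothendieck group of coherent sheaves. A simple self-dual module $M$ has in general no Hodge filtration. It does have a Higgs sheaf, and the Hermitian form gives an involution $\iota$ of this sheaf, which takes the place of the sign $(-1)^p$ on $H^{p,q}$. We let $\Lambda(M)\in K_0(X)$ be the trace of $\iota$ on the Dolbeault complex. Write $\td_{(2)*}$ for the Baum-Fulton-MacPherson transformation, multiplied by $2^{-d}$ on $H_{2d}$. Thus $MHT_{1*}=\td_{(2)*}\circ MHC_1$, where $MHC_y$ is the $K$-theoretic Hodge-Chern transformation (denoted $\DR_y$ in \cite{AMS}).

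\begin{thm}\label{main}
Let $X$ be a complex projective variety.
\begin{itemize}
\item[(a)] The homomorphism $\Lambda:W(X)\to K_0(X)$ commutes with pushforward.
\item[(b)] For every self-dual holonomic $\sD$-module $M$ on $X$, regular or not,
\[L_*(\DR\,M)=\td_{(2)*}\Lambda(M)\in H_{2*}(X;\bQ).\]
\item[(c)] There is a homomorphism $\tPol:K_0(\MHM(X))\to W(X)$ with $\Lambda\circ\tPol=MHC_1$, such that $\DR\circ\tPol$ is the complexification of $\Pol$.
\end{itemize}
\end{thm}

So, with $\Omega^h(X)$ the cobordism group of Hermitian self-dual complexes, the following diagram commutes:
\[
\begin{tikzcd}
K_0(\MHM(X))\arrow{r}{\tPol}\arrow{d}{\Pol}& W(X)\arrow{r}{\Lambda}\arrow{d}{\DR}&K_0(X)\arrow{d}{\td_{(2)*}}\\
\Omega_\bR(X)\arrow{r}{c}&\Omega^h(X)\arrow{r}{L_*}&H_{2*}(X;\bQ).
\end{tikzcd}
\]
The outer rectangle is \eqref{H0}. The image of $\tPol$ is spanned by regular modules with quasi-unipotent local monodromy. For irregular modules, the two sides of (b) can come from quite different places.

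\begin{example}\label{airy}
Let $M$ be the minimal extension to $\bP^1$ of the Airy equation $\partial_x^2-x$. It is self-dual, since the phase $v^3/3-xv$ of the Airy integral is odd in $v$. The local system of solutions is trivial, of signature $(1,1)$, so it contributes nothing to the $L$-class. The Stokes data at $\infty$ contribute $\pm[pt]$. On the other hand, the Dolbeault complex is exact at $\infty$. Its cohomology is a skyscraper sheaf at the turning point, where the determinant of the Higgs field vanishes.
\end{example}

The main step in the proof is an extension of the Atiyah-Meyer type formulae of \cite{Me} and \cite[Section 4.3]{AMS}. It concerns the \emph{clean} modules of Definition \ref{clean}. These are unramifiedly good meromorphic connections whose exponents satisfy a genericity condition.

\begin{thm}\label{AM}
Let $D=\bigcup D_j$ be a simple normal crossing divisor in a projective manifold $Y$, and let $M$ be a clean self-dual module on $(Y,D)$. Let $\bar E=\bar E^+\oplus\bar E^-$ be the bundle of bounded holomorphic sections of its harmonic Higgs bundle, decomposed under $\iota$. Then
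\[
L_*(\DR\,M)=\Big(ch^*_{(2)}(\bar E^+-\bar E^-)\cup L^*(Y)\cup\prod_j(1+\tanh[D_j])\Big)\cap[Y],
\]
where $ch^*_{(2)}$ is the Chern character multiplied by $2^d$ on $H^{2d}$.
\end{thm}

Unlike the formula for the Euler characteristic, this contains no separate irregularity term.

\begin{remark}
By Theorem \ref{main}, the wild Higgs sheaf of $M$ and the tame Higgs sheaf of the regular module with the same de Rham complex define the same rational homology class. We do not know whether they define the same class in $K_0(X)$.
\end{remark}

Our proof does not use \cite{Tan}, but it relies on Mochizuki's theory throughout. The proof of (a) follows the pattern of \cite{FPS}, and induction on the support is used in both \cite{FPS} and \cite{Tan}. Involutions on Higgs bundles for $U(p,q)$ go back to Hitchin and Simpson \cite{Si}; see \cite{KPW} for signatures of unitary bundles on punctured curves. The use of Jantzen forms to follow a signature through a deformation is due to Vogan \cite{Vo}. Their relation to weights and polarizations is due to Beilinson-Bernstein \cite{BB} and Davis-Vilonen \cite{DV}.

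The paper is organized as follows. Section \ref{secL} deals with Hermitian forms and $L$-classes. In Section \ref{secT} we construct $\Lambda$ and prove (a) and (c). In Section \ref{secH} we show that both sides of (b) change in the same way under a Kummer twist. Section \ref{secAM} treats clean modules by means of a signature operator, and Section \ref{secend} completes the proof.

\section{$L$-classes of self-dual holonomic $\sD$-modules}\label{secL}

\subsection{Hermitian forms}\label{forms}
Let $Y$ be a projective manifold of dimension $n$. We use left $\sD$-modules, and $\DR\,M=\Omega^\bullet_Y\otimes M[n]$. A \emph{Hermitian form} on $M$ is a $\sD_Y\otimes\overline{\sD}_Y$-linear pairing $k$ from $M\otimes\overline M$ to distributions, with $k(b,a)=\overline{k(a,b)}$. We call $(M,k)$ \emph{self-dual} if $k$ identifies $M$ with its Hermitian dual $M^\dagger$. The following facts are due to Kashiwara in the regular case, and to Sabbah and Mochizuki in general; see \cite[Chapter 12]{Sa2} and \cite[Chapter 12]{M2}. The functor $M\mapsto M^\dagger$ is an exact duality on holonomic modules. It commutes with projective direct images, and $\DR$ takes it to conjugate Verdier duality. A Hermitian form on the minimal extension of a meromorphic connection is the same as a flat Hermitian form of moderate growth on the connection.

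For a closed subvariety $X\subset Y$, let $W(X)$ be the Witt group of self-dual holonomic modules supported on $X$. It does not depend on $Y$. A form on a simple module is unique up to a real factor, so by d\'evissage $W(X)$ is free abelian, with one generator for each simple module $M\simeq M^\dagger$. Pushforward is given by $f_*[M,k]=[f^0_\dagger M,f_\dagger^0k]$.

The pairing $(\alpha,\beta)\mapsto k(\alpha\wedge\beta)$, with values in currents, makes $\DR\,M$ a Hermitian self-dual complex. We normalize it so that the form on $H^0(Y;\DR\,M)$ is $i^{n^2}\int_Yk(\alpha\wedge\beta)$. Direct images of pairings are normalized in the same way: by $i^{m^2}$ times the fibre integral for a projection of relative dimension $m$, and by a positive delta function for a closed embedding. Both sides being given by integration of currents, $\DR:W(X)\to\Omega^h(X)$ commutes with pushforward. The module $\cO_Y$ always carries the form with $k(1,1)=1$.

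\subsection{$L$-classes}
The construction of \cite{CS} and \cite[Section 3.3]{AMS} applies unchanged to a Hermitian self-dual complex $F$ on a compact variety $X$. Let $f:X\to S^{2d}$ be smooth, with the north pole a regular value on each stratum, and let $Z$ be the fibre over it. The space $H^{-d}(Z;F|_Z)$ carries a nondegenerate $(-1)^d$-Hermitian form. Multiply it by a constant $\epsilon_d$ with $\epsilon_d^2=(-1)^d$, and let $\sigma(Z;F)$ be the signature of the result. Then
\begin{equation}\label{defL}
\langle f^*\nu,L_d(F)\rangle=\sigma(Z;F),
\end{equation}
where $\nu$ is the orientation class of $S^{2d}$. This determines $L_d(F)\in H_{2d}(X;\bQ)$ if $4d-1>2\dim X$. In general one takes the product with a large sphere, or equivalently with a large $\bP^{2m}$, and slants with its top class. We fix the sign of $\epsilon_d$ by requiring $L_d(\DR\,\cO_Y)=[Y]$ when $\dim Y=d$. The transformation $L_*:\Omega^h(X)\to H_{2*}(X;\bQ)$ commutes with pushforward. We write $L_*(M)$ for $L_*(\DR\,M)$.

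Let $X=Y$ and $r=n-d$. On classes represented by forms for which $k(\alpha\wedge\beta)$ is smooth, the Hermitian form on $H^{-d}(Z;\DR\,M)$ is
\begin{equation}\label{formZ}
i^{r^2}\int_Zk(\alpha\wedge\beta).
\end{equation}
Indeed, this is clear up to a sign depending only on $n$ and $d$. To find the sign, take $M=\cO_Y$ on a product $Y_1\times Y_2$ of abelian varieties of dimensions $d$ and $r$, and $Z=pt\times Y_2$. The duality on $\DR\,\cO_Y$ is the external product of those of the factors, as all three are positive on holomorphic forms of top degree. So the form on $Z$ is the tensor product of a positive form with the form on $H^0(Y_2;\DR\,\cO_{Y_2})$, and the sign is $+$.

Let $\Delta$ be a small disc with coordinate $u$. A coherent $\sD_{Y\times\Delta/\Delta}$-module is \emph{relatively holonomic} if its characteristic variety lies in the product of $\Delta$ with a conic Lagrangian variety.

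\begin{lemma}\label{deform}
Let $A$ be relatively holonomic and flat over $\Delta$. Suppose that it has a Hermitian form, for the conjugation fixing $u$, which is holomorphic in $u$ and nondegenerate at $u=0$. Then the fibres satisfy $L_*(A_u)=L_*(A_0)$ for small real $u$.
\end{lemma}

\begin{proof}
By \cite{MS}, the relative de Rham complex of $A$ is constructible along a fixed stratification of $Y$, with $\cO_\Delta$-coherent stalks. For $Z$ as above, $R\Gamma(Z;\DR\,A)[-d]$ is therefore a perfect complex on $\Delta$ with a Hermitian form, and its fibres compute the signatures \eqref{defL}. Represent it near $0$ by a free complex $C^\bullet$ whose differential vanishes at $0$, and symmetrize the form. The form on $C^0_u$ is then nondegenerate, so its signature is constant for small real $u$. The space $H^0(C_u)$ is the reduction of $C^0_u$ by the isotropic subspace of boundaries, so it has the same signature. Finitely many $Z$ suffice to determine $L_*$.
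\end{proof}

\section{Hirzebruch classes of self-dual holonomic $\sD$-modules}\label{secT}

\subsection{Twistor modules}
Let $\cR$ be the sheaf of rings on $Y\times\bC_\lambda$ generated by $\cO$ and the operators $\eth_j=\lambda\partial/\partial z_j$. By a \emph{twistor module} we mean a polarized, purely imaginary, wild pure twistor $\sD$-module of weight $0$. It consists of a coherent $\cR$-module $\cM$, flat over $\bC_\lambda$, and a Hermitian pairing $C$ between the fibres $\cM_\lambda$ and $\cM_{-\lambda}$ for $|\lambda|=1$. We use the following results.

\smallskip
(T1) \cite[Chapter 19]{M1}. Twistor modules form a semisimple category. The functor $\cM\mapsto\cM_1$ gives a bijection between the isomorphism classes of simple objects and those of simple holonomic $\sD$-modules. A simple object has only scalar endomorphisms, and its polarization is unique up to a positive factor. On a dense open subset of its support it is given by a harmonic bundle $(E,\theta,h)$, with $C$ induced by $h$. Pullback by $\lambda\mapsto-\lambda$ preserves the category and replaces $\theta$ by $-\theta$.

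\smallskip
(T2) \cite[Chapter 18]{M1}, \cite[Chapter 6]{Sa1}. Let $f$ be a morphism of projective manifolds, and let $\ell$ be $\lambda^{-1}$ times the action of an ample class. The modules $f^j_\dagger\cM$ are flat over $\bC_\lambda$, and $\ell^j:f^{-j}_\dagger\cM\to f^j_\dagger\cM$ is an isomorphism. Let $\cP^{-j}$ be the primitive parts. The sum $f^0_\dagger\cM=\bigoplus_r\ell^r\cP^{-2r}$ is orthogonal, and $(\ell^r\cP^{-2r},(-1)^rf_\dagger^0C)$ is a twistor module.

\smallskip
(T3) \cite[Chapters 3, 4]{Sa1}, \cite[Chapter 17]{M1}. Let $\cM$ be a twistor module on $Y\times\bP^1$ with no summand supported on $t=0$. Near $\lambda=0$ it has a discrete decreasing filtration $V^b$, $b\in\bR$, along $t=0$, with graded pieces flat over $\bC_\lambda$. For $b>-1$, the sheaf $V^b$ depends only on $\cM[t^{-1}]$, and $t:V^b\to V^{b+1}$ is bijective. The map $\eth_t:\Gr_V^b\to\Gr_V^{b-1}$ is bijective for $b<0$ and onto for $b=0$, and $t$ is injective on $\Gr_V^{-1}$. One has $\Gr^0_V=\psi\oplus\psi'$, with $N=t\eth_t$ nilpotent on $\psi$ and invertible on $\psi'$. The module $\psi$ extends to all $\lambda$. Its primitive parts
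\[\cP_j=\ker N^{j+1}/(\ker N^j+N\ker N^{j+2}),\qquad j\ge0,\]
are twistor modules on $Y$, polarized by the coefficient of $s^{-j-1}$ at $s=0$ in
\begin{equation}\label{mellin}
\int|t|^{2s-2}\,C(m,m')\,\chi(t)\,i\,dt\wedge d\bar t ,
\end{equation}
where $\chi$ is a cutoff function. At $\lambda=1$ they restrict to the primitive parts of the unipotent nearby cycles of $\cM_1$.

\smallskip
(T4) \cite[Sections 11.3, 13.5]{M2}. For real $s$, twisting a harmonic bundle by the unitary local system $t^s$ replaces the localization of $\cM$ along $t=0,\infty$ by its tensor product with the rank one module given by $t\eth_t\,t^s=\lambda s\,t^s$. The twistor module of a polarized Hodge module is its Rees module.

\begin{remark}
The references attach various universal constants to these pairings. We have normalized them by positivity, as in Section \ref{forms}. The signs in (T2) and (T3) are then those of the classical Hodge-Riemann relations and of the norm estimate $h(m,m)\sim(-\log|t|)^j$.
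\end{remark}

\subsection{The transformation $\Lambda$}
An \emph{involution} of an $\cR$-module is a lift $\iota$ of $\lambda\mapsto-\lambda$ with $\iota^2=1$. It anticommutes with $\lambda$ and the $\eth_j$. For a twistor module we require that $\iota$ preserve $C$. Then $k(a,b)=C(a,\iota b)|_{\lambda=1}$ is a nondegenerate Hermitian form on $\cM_1$, and we obtain a class $[\cM]\in W(Y)$. On a harmonic bundle, $\iota$ is a holomorphic isometry anticommuting with $\theta$, and $k=h(\cdot,\iota\,\cdot)$.

We write the term of degree $p-n$ of the de Rham complex of $\cM$ as $\lambda^{n-p}\Omega_Y^p\otimes\cM$, so that $\iota$ acts on it with the extra sign $(-1)^{n-p}$. The same convention is used for direct images. The reduction of this complex modulo $\lambda$ is the \emph{Dolbeault complex} $\Dol(\cM)$. It is the Koszul complex of the Higgs sheaf $\cM_0$, so it is $\cO_Y$-linear with coherent cohomology. For a coherent sheaf with involution put $\tr\,F=[F^+]-[F^-]$. If $\cM$ is supported on $X$, we set
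\[\Lambda(\cM)=\sum_j(-1)^j\,\tr\,\cH^j\Dol(\cM)\in K_0(X).\]

\begin{proposition}\label{push}
There is a unique homomorphism $\Lambda:W(X)\to K_0(X)$ with $\Lambda([\cM])=\Lambda(\cM)$ for all twistor modules with involution. It commutes with pushforward.
\end{proposition}

\begin{proof}
Let $M$ be simple and self-dual, with twistor module $\cM$. The pairing $C$ gives $\cM_{-1}\simeq M^\dagger\simeq\cM_1$. By (T1), $\cM$ is isometric to its pullback by $\lambda\mapsto-\lambda$. After rescaling, the isometry is an involution, unique up to sign. The two signs give the two forms on $M$, up to positive factors. This defines $\Lambda$ on a basis of $W(X)$.

In general, $\iota$ permutes the isotypic components of $\cM$. Two components which are exchanged contribute zero to both $[\cM]$ and $\Lambda(\cM)$. A stable component has the form $\cM'\otimes H$, with $\cM'$ simple and $H$ a Hilbert space with involution. Both of its classes are $\dim H^+-\dim H^-$ times those of $\cM'$. This proves the first assertion.

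The Dolbeault complex commutes with direct image. By flatness of the $f^j_\dagger\cM$, we get $f_*\Lambda(\cM)=\sum_j(-1)^j\Lambda(f^j_\dagger\cM)$. Since $\ell$ anticommutes with $\iota$, this equals
\[\sum_{j\ge0}(-1)^j\sum_{a=0}^j(-1)^a\Lambda(\cP^{-j})=\sum_r\Lambda(\cP^{-2r})=\sum_r(-1)^r\Lambda(\ell^r\cP^{-2r}).\]
By (T2) we also have $f_*[\cM]=\sum_r(-1)^r[\ell^r\cP^{-2r}]$.
\end{proof}

This proves Theorem \ref{main}(a). On a point, $\Lambda$ is the trace of $\iota$, which is the signature of $k$.

\subsection{Relation to mixed Hodge modules}
Define $c:\Omega_\bR(X)\to\Omega^h(X)$ by sesquilinear extension of pairings, followed in the skew-symmetric case by multiplication by $\kappa=\pm i$. We choose $\kappa$ so that $c(\bR_Y[n],\alpha_{can})=\DR\,\cO_Y$ for $n=1$. This then holds for all $n$, since even shifts introduce no signs. The $L$-class of \cite{AMS} is $L_*\circ c$: the two are defined by the same signatures, up to a sign depending only on the degree, and they agree in top degree on constant sheaves.

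\begin{proof}[Proof of Theorem \ref{main}(c)]
For a pure Hodge module $M$ on $Y$, let $\iota$ act on $\lambda^pF_pM$ by $(-1)^{n+p}$, and let $\tPol(M)$ be the class of the Rees module with this involution. This extends additively through the weight filtration. The Dolbeault complex is $\bigoplus_p\Gr^F_p\DR\,M$, and $\iota$ acts on the $p$-th summand by $(-1)^p$. Hence $\Lambda\circ\tPol=MHC_1$.

Let $M$ have strict support of dimension $d$, and be given generically by a variation of weight $w$ with polarization $S$. Then $\tPol(M)$ is given by a flat Hermitian form of sign $(-1)^{d+p}$ on $H^{p,q}$. By \cite[Sections 3.2, 4.2]{AMS}, $\Pol(M)$ is given by
\[(-1)^{(w+d)(w+d+1)/2+d(d-1)/2}\,S\otimes\alpha_{can}=(-1)^{d+wd+w(w+1)/2}\,S\otimes\alpha_{can}.\]
As $\kappa^{-1}=-\kappa$, the class $c\,\Pol(M)$ is given by the flat Hermitian form $(-1)^{d+w/2}S(a,\bar b)$ for $w$ even, and $(-1)^{d+(w+1)/2}\kappa\,S(a,\bar b)$ for $w$ odd. Its sign on $H^{p,q}$ is $\eta^w(-1)^{d+p}$ for a universal $\eta=\pm1$. Thus $c\,\Pol(M)=\eta^w\,\DR\,\tPol(M)$.

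To find $\eta$, take a variation of weight one on a compact curve whose Hodge bundle has nonzero degree, for instance from a Kodaira fibration. Then $MHT_{1*}(M)$ has nonzero degree. This degree equals the signature of $\tPol(M)$ by Proposition \ref{push}, and the signature of $\Pol(M)$ by \cite[Section 4.3]{AMS}. So $\eta=1$.
\end{proof}

\section{Property (H) and Kummer twists}\label{secH}

Put $\delta=L_*-\td_{(2)*}\circ\Lambda:W(X)\to H_{2*}(X;\bQ)$. It commutes with pushforward and vanishes on a point. Extending the terminology of \cite{AMS}, we say that $M$ satisfies \emph{property (H)} if $\delta(M)=0$.

Let $M$ be a simple self-dual module on $Y\times\bP^1$, not supported on $H=Y\times\{0,\infty\}$. For real $s$, let $M_s$ be the minimal extension of $M(*H)\otimes t^s$, with the form $|t|^{2s}k$. By (T3), the primitive parts at $0$ and at $\infty$ are twistor modules with involution. Let $P^0_j,P_j^\infty\in W(Y\times\bP^1)$ be the pushforwards of their classes from the two components of $H$.

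\begin{proposition}\label{wall}
For small $s>0$, the class
\[[M_s]-[M]-\sum_{j\ge0}P^0_j+\sum_{j\ge0}(-1)^jP_j^\infty\]
lies in the kernel of both $L_*$ and $\Lambda$.
\end{proposition}

\begin{proof}
\emph{The $L$-class.} Regard $s$ as a variable near $0$. Let $B=M(*H)\otimes t^s$, and let $A\subset B$ be the submodule generated near $H$ by $V^0M\,t^s$. Both are relatively holonomic \cite{Ma}. Their fibres at $0$ are $M(!H)$ and $M(*H)$, and their other fibres are $M_s$. The pairing $k_s=|t|^{2s}k$ continues meromorphically in $s$. It is holomorphic on $A\times B$, since a leading polar coefficient would give a quotient of $M(!H)$ supported on $H$. At $s=0$ it identifies $M(!H)$ with $M(*H)^\dagger$.

Let $J^a=A\cap s^aB$ be the Jantzen filtration, and let $G_a$ be its graded pieces on $A/sA$. The value at $0$ of $s^{-a}k_s$ induces a nondegenerate form on $G_a$ (see \cite[Section 3]{Vo}, \cite[Section 4]{BB}), and $G_0=M$. For $a\ge1$, division by $s^a$ identifies $G_a$ with
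\[\ker s^a/(\ker s^{a-1}+s\ker s^{a+1}),\]
the kernels being taken in $B/A$. Near $t=0$, the map $m\mapsto t^{-1}m\,t^s$ identifies $B/A$ with the direct image of the unipotent nearby cycles, with $s$ acting as $-t\partial_t$. The form on $G_{j+1}$ becomes the coefficient of $s^{-j-1}$ in $|t|^{2s-2}k(m,m')$. By \eqref{mellin}, this represents $P_j^0$. At $\infty$ one replaces $s$ by $-s$. Hence
\[[G_{j+1}]=P_j^0-(-1)^jP_j^\infty.\]

Now substitute $s=u^2$ and put $A'=\sum_au^{-a}J^a$. The sum is finite, because $J^a=s^aB$ for large $a$. The form $k_s$ pairs $u^{-a}J^a$ and $u^{-b}J^b$ into multiples of $u^{|a-b|}$. So it is holomorphic on $A'$, and its pullback under the surjection $\bigoplus J^a\to A'/uA'$ is the orthogonal sum of the Jantzen forms. The nondegenerate quotient of $A'/uA'$ is therefore $\bigoplus G_a$. But $A'$ and $A$ are lattices in the same module, so $A'/uA'$ has the same length as $A/sA$, which is that of $\bigoplus G_a$. Thus $A'/uA'=\bigoplus G_a$. Lemma \ref{deform} gives $L_*(M_s)=\sum_aL_*(G_a)$, as claimed.

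\emph{The class $\Lambda$.} By (T3), near $t=0$ the de Rham complex of $\cM$ in the variable $t$ is quasi-isomorphic to the middle one of the complexes
\[K'=[\lambda V^{>0}\to V^{>0}\tfrac{dt}t]\ \subset\ K=[\lambda V^0\to V^{-1}dt]\ \subset\ K''=[\lambda V^0\to V^0\tfrac{dt}t],\]
placed in degrees $-1$ and $0$. Moreover $K''/K=\coker N$ and $K/K'\simeq\lambda\ker N[1]$. The modules $\coker N$ and $\ker N$ have filtrations with quotients $\cP_j$ and $N^j\cP_j$. Both $N$ and $\lambda$ anticommute with $\iota$. So $K''/K$ contributes $\sum\Lambda(\cP_j)$ to the trace, and $K/K'$ contributes $\sum(-1)^j\Lambda(\cP_j)$. The same holds at $\infty$.

By (T4), for small $s>0$ the twistor module of $M_s$ has $\Gr^0_V=0$. Its $V^0$ is $V^0\cM\,t^s$ at $0$ and $V^{>0}\cM\,t^s$ at $\infty$. The twist does not change the differential modulo $\lambda$. So its Dolbeault complex is obtained from that of $\cM$ by replacing $K$ with $K''$ at $0$, and with $K'$ at $\infty$. The assertion follows.
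\end{proof}

Let $M$ be a simple self-dual module whose support is a connected projective manifold $Y$, and let $f\ne0$ be a rational function. We write $M\otimes f^s$ for the minimal extension of the generic twist.

\begin{corollary}\label{twist}
Suppose that $\delta=0$ on all projective varieties of dimension less than $\dim Y$. Then $\delta(M\otimes f^s)$ is independent of $s\in\bR$.
\end{corollary}

\begin{proof}
By the assumption, $\delta$ of a class in $W(Y)$ depends only on its restriction to a dense Zariski open set. Transport $M\otimes f^{s_0}$ to the closure of the graph of $f$, apply Proposition \ref{wall}, and push forward to $Y$. The classes $P_j^0$ and $P_j^\infty$ have supports of smaller dimension, so $\delta(M\otimes f^{s_0+s})=\delta(M\otimes f^{s_0})$ for small $s>0$. Using $1/f$ as well, we see that the function is locally constant.
\end{proof}

\section{An Atiyah-Meyer type formula for meromorphic connections}\label{secAM}

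\subsection{Clean modules}
Let $Y$ be a connected projective manifold of dimension $n$, let $D=\bigcup_{j\in J}D_j$ be a simple normal crossing divisor, and let $U=Y\setminus D$. Choose sections $s_j$ defining $D_j$, and metrics with $y_j=-\log|s_j|\ge1$. Put $y=1+\sum y_j$ and $\rho=\prod|s_j|$. In local coordinates, $D=\{z_1\cdots z_l=0\}$.

A metric on $U$ is \emph{of Poincar\'e type} if, in the coframe given by $dz_j/(y_jz_j)$ for $j\le l$ and the differentials of the other coordinates, its coefficients are uniformly positive definite and have bounded derivatives of all orders. Such a metric is complete, with bounded curvature. We fix a K\"ahler metric $g$ of this type.

Let $M$ be a simple self-dual module with support $Y$, such that $M(*D)$ is an unramifiedly good meromorphic connection. In particular, each nonzero irregular value $\fa$ is locally a unit times a monomial $z^{-m}$. We write $m=m(\fa)$, and $P_\fa=\sum m_jD_j$ for its polar divisor. Let $(E,\theta,h,\iota)$ be the harmonic bundle of $M$, let $\nabla$ be its Chern connection, and let $V$ be the flat bundle $(E,\DD)$, where $\DD=\nabla+\theta+\theta^\dagger$. We need the following results of \cite{M1}, from Chapters 7, 11, 12 and 16.

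\smallskip
(W1) The curvature of $\nabla$ is bounded with respect to $g$ and $h$. Near a point of $D$ there is a holomorphic $\theta$-stable decomposition $E=\bigoplus E_\omega$, indexed by forms $\omega=d\fa+\sum_{j\le l}\alpha_j\,dz_j/z_j$ with $\alpha_j\in\bC$. The projections are bounded, and $\theta-\omega$ is bounded on $E_\omega$.

\smallskip
(W2) The holomorphic sections of $E$ of moderate growth form a locally free $\cO(*D)$-module. It has local frames in which $h$ is comparable, up to powers of $y$, to a diagonal metric with norms $\prod|z_j|^{b_j}$. The numbers $b_j$ modulo $\bZ$ are the \emph{weights} along $D_j$.

\smallskip
(W3) Suppose that no weight is an integer. Then the bounded holomorphic sections of $E$ form a vector bundle $\bar E$ on $Y$. Near $\lambda=0$ it extends to a locally free sheaf $\cV$ on $Y\times\bC_\lambda$, such that $\cV(*D)=\cM(*D)$ and $\cM=\cR\cdot\cV(D)$. The formal completion of $\cV$ at a point of $D\times\{0\}$ is a sum $\bigoplus\widehat\cV_\fa$, and on $\widehat\cV_\fa$ the $\lambda$-connection minus $d\fa$ is logarithmic. Its residues have eigenvalues $\alpha+b\lambda-\bar\alpha\lambda^2$ with $0<b<1$.

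\smallskip
(W4) The holomorphic sections of $V$ of moderate growth for $h$ form an unramifiedly good meromorphic connection $M'$. It has irregular values $2\fa$ and the same Stokes filtrations as $M(*D)$. In local frames of $M'$, the metric $h$ and its inverse have moderate growth.

\smallskip
Consider the holonomy of $\nabla$ around a circle $|z_j|=\varepsilon$, the other coordinates being fixed. The curvature is bounded, the circle has length $O(1/y_j)$, and the punctured disc inside it has area $O(1/y_j)$. Hence the characteristic polynomial of the holonomy converges as $\varepsilon\to0$, uniformly in the other coordinates. The limit does not depend on them, since the cylinder swept out by moving the circle has area tending to zero. We call its roots the \emph{limit holonomies} along $D_j$.

\begin{definition}\label{clean}
The module $M$ is \emph{clean} if $M(!D)=M=M(*D)$, no weight is an integer, and no limit holonomy equals $1$.
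\end{definition}

\begin{remark}\label{generic}
Suppose that a rational function $f$ has divisor $\sum_{j\in J}\pm D_j$. Twisting by $f^s$ shifts the weights and the formal exponents by $\pm s$, and multiplies the limit holonomies by $e^{\pm2\pi is}$. So $M\otimes f^s$ is clean for all but countably many $s\in\bR$.
\end{remark}

For the rest of this section, $M$ is clean.

\subsection{The Dolbeault complex}
We use the Higgs analogue of Deligne's good lattices, for which see \cite{ES}. Put $\bar E_0=\bar E$ and
\[\bar E_{a+1}=\{e\in\bar E_a:\theta e\in\Omega^1(\log D)\otimes\bar E_a\}.\]
Locally $\bar E_a=\bigoplus_\fa\bar E_\fa(-aP_\fa)$, where $\bar E_\fa$ is the summand with irregular value $\fa$. The bundles
\[\cK^p=\Omega^p(\log D)\otimes\bar E_{n-p}\]
form a complex under $\theta$.

\begin{proposition}\label{lattice}
We have $\Lambda(M)=\sum_p[\Omega^p(\log D)]\cdot\tr\,\bar E_{n-p}$ in $K_0(Y)$.
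\end{proposition}

\begin{proof}
Define $\cV_a\subset\cV$ in the same way, using the $\lambda$-connection. Its completion is $\bigoplus\widehat\cV_\fa(-aP_\fa)$, so it is locally free and lifts $\bar E_a$. The sheaves $\Omega^p(\log D)\otimes\cV_{n-p}$ form a subcomplex of the de Rham complex of $\cM$. We obtain a map $\cK[n]\to\Dol(\cM)$. It suffices to show that it is a quasi-isomorphism, since the sign $(-1)^{n-p}$ in the action of $\iota$ cancels the sign of the degree. We may check this after completion at a point, for each $\fa$ separately. Write $\cV'=\widehat\cV_\fa(D)$, and let $\cM'$ be the $\cR$-module which it generates.

Suppose that $\fa$ has a pole along $z_j=0$. Then $z^mz_j\eth_j$ acts invertibly on $\cV'/\lambda\cV'$. The corresponding part of $\cK$ is a Koszul complex with an invertible entry, so it is exact. Also, $\eth_j$ is surjective on $\cM'/\lambda\cM'$. This module is finitely generated over the commutative ring $\widehat\cO[\eth_1,\dots,\eth_n]$, so $\eth_j$ is bijective on it, and its Koszul complex is exact too.

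Let $\fa=0$, and put $F_q\cM'=\sum_{|e|\le q}\eth^e\cV'$, with $e\in\mathbf N^l$. Let $\cV'_e$ be the quotient of $\cV'$ by the $z_j$ with $e_j>0$. The operators $\eth^e$ give a surjection $\bigoplus_{|e|=q}\cV'_e\to\Gr^F_q\cM'$. Compose it with the map to the $q$-th graded piece of $\cV'(*D)$ for the total pole order. The result is the direct sum of the maps
\[z^{-e}\prod_j\prod_{0\le a<e_j}(\mathrm{Res}_j-a\lambda).\]
These have nonzero determinant by (W3), so they are injective. Hence
\[\Gr^F\cM'=\cV'[\xi_1,\dots,\xi_l]/(z_1\xi_1,\dots,z_l\xi_l),\]
which is flat over $\bC_\lambda$. Filter the Dolbeault complex by the subcomplexes with terms $\Omega^p\otimes F_{q+p}$. The graded differential is $\sum_{j\le l}\xi_j\,dz_j$. In one variable, multiplication by $\xi$ on $\bC[z,\xi]/(z\xi)$ has kernel $z\bC[z]$ and cokernel $\bC[z]$. By the K\"unneth formula and flat base change, the cohomology of the graded complex is the graded module of the subcomplex $\cK$. So the inclusion of $\cK$ is a filtered quasi-isomorphism.
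\end{proof}

\begin{lemma}\label{noirr}
We have $\tr\,\bar E_a=\tr\,\bar E$ in $K_0(Y)\otimes\bQ$ for all $a$.
\end{lemma}

\begin{proof}
Take $I\subset J$, positive integers $m=(m_j)_{j\in I}$, and $e\in\bZ^{J\setminus I}$. Let $F_{I,m}(e)$ be the restriction to $D_I=\bigcap_{j\in I}D_j$ of
\[\bigoplus\bar E_\fa\Big(\sum_{j\notin I}e_j\,m_j(\fa)D_j\Big),\]
the sum being over the $\fa$ with $m_j(\fa)=m_j$ for $j\in I$. This is a global vector bundle with involution, because the decomposition of $E$ near $D_j$ by the pole order along $D_j$ is canonical. We claim that $\tr\,F_{I,m}(e)$ is rationally independent of $e$, and is rationally zero if $I\neq\emptyset$. The lemma is the case $I=\emptyset$.

We use descending induction on $I$. Raising $e_j$ by one enlarges the bundle, and the quotient is filtered by twists of bundles $F_{I\cup\{j\},m'}$ by line bundles. So the trace does not change. If $j\in I$, the residue along $D_j$ of $\theta:\bar E_\fa\to\Omega^1(\log D)\otimes\bar E_\fa(P_\fa)$ gives an isomorphism
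\[F_{I,m}(e)\simeq F_{I,m}(e+(1,\dots,1))\otimes\mathcal L,\qquad\mathcal L=\cO\Big(\sum_{j\in I}m_jD_j\Big).\]
It anticommutes with $\iota$, so $(1+[\mathcal L])\,\tr\,F_{I,m}(e)=0$. The class $1+[\mathcal L]$ is rationally invertible.
\end{proof}

\subsection{The signature operator}
Let $Q$ be a closed manifold, and let $\phi:Q\to Y$ be a smooth map transverse to the strata of $D$. The functions $\phi^*z_1,\dots,\phi^*z_l$ are locally part of a smooth coordinate system, so we can speak of metrics of Poincar\'e type on $Q^\circ=\phi^{-1}(U)$. Fix one, and omit $\phi^*$ from the notation. For $\mu\in\bR$, let $L^2_\mu$ be the space of square integrable $V$-valued forms on $Q^\circ$ for the fibre metric $\rho^{-2\mu}h$. By completeness, the operator $\cS=\DD+\DD^*$ on $L^2_\mu$ is essentially self-adjoint, and compactly supported forms are dense in the maximal domain of $\DD$.

\begin{lemma}\label{estimate}
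On the domain of $\cS$ we have
\begin{equation}\label{coercive}
\|yv\|\le C(\|\cS v\|+\|v\|).
\end{equation}
The constant is uniform when $\mu$, $\phi$ and the metric vary in compact smooth families. In particular, $\cS$ has compact resolvent.
\end{lemma}

\begin{proof}
Smooth functions on $Q$ have bounded gradient. So we may assume that $v$ has compact support in a small neighbourhood of a point over $D$, with $D$ removed.

A bounded holomorphic section $e$ of a bundle of bounded curvature has bounded covariant derivative. To see this, work on holomorphic discs of uniform size in a radial unitary gauge, and apply the $L^p$ estimate for $\bar\partial$ first to $e$ and then to $\nabla e$. Thus the projections in (W1) have bounded derivatives. Order the $E_\omega$, and orthogonalize them successively. We obtain orthogonal projections $p_\omega$ with $\nabla p_\omega$ bounded. The connections $\nabla_\omega=p_\omega\nabla p_\omega$ have bounded curvature, and $\nabla-\bigoplus\nabla_\omega$ is bounded.

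For a unit tangent vector $\xi$, the endomorphism $T=\theta(\xi)$ is triangular in an orthonormal basis adapted to the $p_\omega$, with diagonal entries $\omega(\xi)+O(1)$. The commutator $[T,T^*]$ is a component of the curvature of $\nabla$, up to sign, so it is bounded. By Henrici's inequality \cite{He}, the off-diagonal part of a triangular matrix $T$ is $O(|[T,T^*]|^{1/2})$. Hence $\theta-\sum\omega\,p_\omega$ is bounded.

After conjugation by $\rho^\mu$, the connection $\DD$ is therefore a bounded perturbation of
\[\bigoplus_\omega(\nabla_\omega+\eta_\omega),\qquad\eta_\omega=2\,\mathrm{Re}\,\omega+\mu\,d\log\rho.\]
It suffices to treat one summand. The Weitzenb\"ock formula for the Witten deformation gives
\[\|\cS v\|^2\ge\|\nabla_\omega v\|^2+\int\big(|\eta_\omega|^2-C|\nabla\eta_\omega|-C\big)|v|^2.\]
If $\fa=0$, then $|\nabla\eta_\omega|\le Cy$. Otherwise, let $y_\fa$ be the sum of the $y_j$ over the components of $P_\fa$. On $Q$, the function $\fa$ is a smooth unit times $z^{-m}$. So, on a small neighbourhood,
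\[|\eta_\omega|\ge C^{-1}|\fa|\,y_\fa,\qquad|\nabla\eta_\omega|\le C(|\fa|\,y_\fa^2+y),\]
and $|\fa|$ is as large as we please. In both cases,
\begin{equation}\label{weitz}
\|\cS v\|^2\ge\|\nabla_\omega v\|^2-C\int y\,|v|^2.
\end{equation}

The circles around $z_j=0$ in $Q$ have length $O(1/y_j)$, and their images are joined to coordinate circles in $Y$ by cylinders of area tending to zero. So the eigenvalues of the holonomy of $\nabla_\omega$ around them approach limit holonomies, and stay away from $1$. Fourier expansion along the circles gives $\|y_jv\|\le C\|\nabla_\omega v\|$ for $j\le l$. Together with \eqref{weitz} and $Cy\le\varepsilon y^2+C_\varepsilon$, this proves \eqref{coercive}. Since $y$ is proper, compactness follows from interior elliptic estimates and Rellich's lemma.
\end{proof}

Let $\mu=0$, and let $Q$ be oriented of dimension $2q$. Put $\tau=i^{p(p-1)+q}*$ on $p$-forms. Since $\DD$ preserves $k$, the operator $\cS$ anticommutes with the grading $\iota\tau$. Its commutators with smooth functions on $Q$ are bounded. So it defines a class $[\cS_Q]$ in the topological $K$-homology group $K_0^{top}(Q)$; see \cite{BJ,HR}.

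\begin{proposition}\label{Khom}
We have $[\cS_Y]=\Lambda(M)\cap[\bar\partial_Y]$ in $K_0^{top}(Y)$.
\end{proposition}

\begin{proof}
\emph{Step 1: passage to the Dolbeault operator.} Write $\DD=D'+D''$ with $D''=\bar\partial+\theta$. Put $\cS'=D'+D'^*$ and $\cS''=D''+D''^*$. Let $\ell$ be the product with the K\"ahler form, and $R=i(\ell+\ell^*)$. The K\"ahler identities $D'^*=i[\ell^*,D'']$ and $D''^*=-i[\ell^*,D']$ of \cite{Si} give $[R,\cS'']=\cS'$ and $[R,\cS']=-\cS''$. So the unitary bundle automorphism $e^{\pi R/4}$ conjugates $\sqrt2\,\cS''$ to $\cS$.

Let $\gamma=(-1)^q\iota$ on $(p,q)$-forms. It anticommutes with $R$, so it is conjugated to $e^{\pi R/2}\gamma$. This equals $\iota\tau$. Indeed, both $e^{\pi R/2}(-1)^q$ and $\tau$ are multiplicative under orthogonal sums, and in dimension one both act by
\[1\mapsto i\,\mathrm{vol},\qquad\mathrm{vol}\mapsto-i,\qquad dz\mapsto dz,\qquad d\bar z\mapsto-d\bar z.\]
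Thus $[\cS_Y]$ is the class of $\cS''$, graded by $\gamma$. The involution $(-1)^p\iota$ commutes with $D''$, and $[\cS_Y]$ is the difference of the classes of its two eigencomplexes, each graded by total degree. Multiplying $h$ by $\prod y_j^{a}$ changes $\cS''$, after conjugation, by a bounded operator. We do this with $a$ large.

\emph{Step 2: the $L^2$ complex.} The forms $v$ such that $v$ and $D''v$ are locally square integrable form a complex of fine sheaves on $Y$. Since no weight is an integer, (W2) shows that the square integrable holomorphic $p$-forms are the sections of $\Omega^p(\log D)\otimes\bar E$. So this complex contains $\cK$. We claim that the inclusion is a quasi-isomorphism. Near a point of $D$, both complexes split according to $\omega$.

If $\omega\ne0$, then $\theta_j=\theta(z_j\partial_j)$ has a bounded inverse on $E_\omega$ for some $j$; we take $D_j\subset P_\fa$ if $\fa\ne0$. Contraction with $z_j\partial_j$, followed by $\theta_j^{-1}$, is a contracting homotopy of both complexes. If $\omega=0$, then $\theta$ is bounded on $E_\omega$, and the $L^2$ complex is the total complex of a double complex. For large $a$, the factor $\prod y_j^a$, together with a bounded local weight, makes $\Omega^p\otimes E\otimes(\Omega^n)^{-1}$ uniformly Nakano positive. By H\"ormander's estimate \cite{De}, the $\bar\partial$-complexes are locally exact in positive degrees. The claim follows.

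\emph{Step 3: identification of the class.} Let $\cG$ be a holomorphic vector bundle on $Y\times Y$, with restrictions $\cG_x$ to $Y\times\{x\}$. Suppose that the bundles $\cK^p\otimes\cG_x$ have no higher cohomology. The slant product $[\cG]/[\cS_Y]\in K^0_{top}(Y)$ is the index of the family of operators $\cS''$ twisted by $\cG_x$. By Step 2, the complex of vector bundles $x\mapsto H^0(Y;\cK^\bullet\otimes\cG_x)$ maps to the family of twisted $L^2$ complexes by a continuous fibrewise quasi-isomorphism, compatible with $(-1)^p\iota$. The cone is a family of exact Fredholm complexes, so its index is zero. By Proposition \ref{lattice},
\[[\cG]/[\cS_Y]=p_{2*}\big([\cG]\cdot p_1^*\Lambda(M)\big).\]
Such bundles generate $K_0(Y\times Y)$: every bundle acquires the vanishing property after all sufficiently high twists by $p_1^*\cO(1)$, and $[\cO(1)]-1$ is nilpotent. So the formula holds for the structure sheaf of the diagonal, where the right side is $\Lambda(M)$. Slant product with the class of the diagonal is inverse to the Poincar\'e duality isomorphism $\cap\,[\bar\partial_Y]$.
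\end{proof}

\subsection{Comparison with the $L$-class}
Let $f:Y\to S^{2d}$ and $Z$ be as in \eqref{defL}, with $Z$ also transverse to the strata of $D$, and let $r=n-d$.

\begin{lemma}\label{index}
The index of $\cS_Z$ is $\sigma(Z;\DR\,M)$.
\end{lemma}

\begin{proof}
By the Hodge decomposition, the index is the signature of the form \eqref{formZ} on the $L^2$ cohomology $H^r_{(2)}(Z^\circ;V)$. We compare this with rapid decay cohomology.

Let $\widetilde Y$ be the real oriented blow-up of $Y$ along the $D_j$. We recall two facts on an unramifiedly good connection (\cite[Chapter 12]{Sa2}, \cite[Section 5.1]{M3}). Locally on $\widetilde Y$, it is isomorphic to a sum of connections $d+d\fa$, by a change of frame of moderate growth. The complex $\cA_Y$ of smooth forms with values in it, rapidly decreasing along $D$ with all derivatives, resolves the sheaf $V^{<0}$ of rapidly decreasing flat sections, and its direct image to $Y$ is the unshifted de Rham complex of the $!$-extension.

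By (W4), $M$ and $M'$ have the same sheaf $V^{<0}$. In both cases the pairing is induced by $k$, viewed as a map from $V^{<0}\otimes\overline{V^{<0}}$ to the extension by zero of $\bC_U$. So we may use the complex $\cA_Y$ of $M'$, for which decay is measured by $h$.

Let $\cA_Z$ be the analogous complex on the real blow-up $\widetilde Z$ of $Z$. The restriction $\cA_Y|_{\widetilde Z}\to\cA_Z$ is a quasi-isomorphism. Indeed, it suffices to check this locally for $d+d\fa$. After a change of coordinates, $\fa$ is zero or a monomial in $z_1,\dots,z_l$. These functions and the components of $f$ are part of a smooth coordinate system. The usual homotopy in the variables $f$ fixes $\fa$ and preserves rapid decay.

Thus $\sigma(Z;\DR\,M)$ is the signature of \eqref{formZ} on $H^r(\widetilde Z;\cA_Z)$, where this form is nondegenerate. The natural map $H^r(\widetilde Z;\cA_Z)\to H^r_{(2)}(Z^\circ;V)$ preserves the forms, so it is injective. It remains to prove that it is onto.

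First we use an Agmon estimate. Let $v$ be harmonic in $L^2_\mu$, and put $\varphi=\min(-\varepsilon\log\rho,T)$ for a constant $T$. Then
\[\|\cS(e^\varphi v)\|=\|\,|d\varphi|\,e^\varphi v\|\le C\varepsilon\|ye^\varphi v\|.\]
For small $\varepsilon$, \eqref{coercive} gives $\|ye^\varphi v\|\le C\|e^\varphi v\|$. As $y$ is proper, this bounds $\|e^\varphi v\|$ independently of $T$. So $v\in L^2_{\mu+\varepsilon}$, with $\varepsilon$ locally uniform in $\mu$. Consequently $L^2_{\mu+1}\subset L^2_\mu$ is surjective on cohomology, for every $\mu$.

Given a closed form $v_0\in L^2_0$, choose successively closed forms $v_\mu\in L^2_\mu$, $\mu\in\mathbf N$, with $v_\mu-v_{\mu+1}=\DD w_\mu$ and $w_\mu\in L^2_\mu$. By subtracting a compactly supported form from $w_\mu$ and adjusting $v_{\mu+1}$, we can arrange that the graph norm of $w_\mu$ in $L^2_\mu$ is at most $2^{-\mu}$. Then $v_\mu$ converges to a closed form $v\in\bigcap_\mu L^2_\mu$, cohomologous to $v_0$.

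Finally we make $v$ smooth. The space $\bigcap L^2_\mu$ does not change if the metrics are replaced by others comparable to them up to powers of $\rho$. Take a smooth metric on a lattice of $M'$, and $\rho^{-2a}$ times a smooth metric on $Z$. For large $a$, these metrics and $\DD$ have bounded geometry of all orders, and $d\log\rho$ is bounded. Let $\square$ be the corresponding Laplacian. By the Gaussian bounds for the heat kernel, $e^{-\square}v$ is smooth and rapidly decreasing with all derivatives, and
\[v-e^{-\square}v=\DD w,\qquad w=\int_0^1\DD^*e^{-t\square}v\,dt\in\bigcap_\mu L^2_\mu.\qedhere\]
\end{proof}

\begin{lemma}\label{bott}
Let $\beta\in\widetilde K^0_{top}(S^{2d})$ be the class with Chern character $\nu$. Then $\langle f^*\beta,[\cS_Y]\rangle=2^d\,\mathrm{ind}\,\cS_Z$.
\end{lemma}

\begin{proof}
Let $B$ be a small ball around the north pole. By transversality and a partition of unity, the coordinate vector fields on $B$ lift to vector fields preserving the ideals $z_jC^\infty$. Their flows give a diffeomorphism $f^{-1}(B)\simeq Z\times B$, under which each $z_j$ is a unit times $z_j|_Z$.

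Choose a homotopy from the identity of $B$, fixed near the boundary, to a map collapsing a smaller ball $B'$ to the centre. It induces maps $\phi_t:Y\to Y$ transverse to the strata of $D$. At the same time, deform $g$ through metrics of Poincar\'e type to one which is a product over $B'$. Let $\cS_t$ be the resulting operators, transported to a fixed graded Hilbert space by bundle isometries. They vary continuously on the common core of compactly supported forms, so their resolvents are strongly continuous. By the uniformity in Lemma \ref{estimate}, these resolvents and their adjoints map the unit ball into a fixed compact set. So they are continuous in norm, and the class of $\cS_t$ is independent of $t$.

Over $B'$, the operator $\cS_1$ is the signature operator of the product $Z^\circ\times B'$, with coefficients pulled back from $Z^\circ$. By finite propagation speed, the restriction of its class to $Z\times B'$ depends only on the operator over that set \cite[Section 10.8]{HR}. As the dimensions are even, this restriction is the external product of $[\cS_Z]$ with the signature class of $B'$. The class $\beta$ can be supported in $B'$, and it pairs with the signature operator of $S^{2d}$ to $2^d$.
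\end{proof}

\begin{thm}\label{cleanH}
Clean modules satisfy property (H).
\end{thm}

\begin{proof}
By Lemmas \ref{index} and \ref{bott}, Proposition \ref{Khom} and the index theorem on $Y$,
\[\langle f^*\nu,L_d(M)\rangle=2^{-d}\langle f^*\beta,\Lambda(M)\cap[\bar\partial_Y]\rangle=\langle f^*\nu,\td_{(2)*}\Lambda(M)\rangle.\]
This proves the assertion for $4d-1>2n$. For the other degrees, apply it to the clean module $M\boxtimes\cO$ on $Y\times\bP^{2m}$ with $m$ large, and slant with the top class of $\bP^{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AM}]
By Proposition \ref{lattice} and Lemma \ref{noirr}, we have rationally
\[\Lambda(M)=\tr\,\bar E\cdot\sum_p[\Omega^p(\log D)]=\tr\,\bar E\cdot\sum_p[\Omega^p_Y]\cdot\prod_j\frac2{1+[\cO(-D_j)]},\]
where the second equality comes from the residue sequence. For any $F\in K_0(Y)$, the transformation $\td_{(2)*}$ sends $F\cdot\sum_p[\Omega^p_Y]$ to $(ch^*_{(2)}(F)\cup L^*(Y))\cap[Y]$. Now use Theorem \ref{cleanH} and $2/(1+e^{-2x})=1+\tanh x$.
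\end{proof}

\section{The general case}\label{secend}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We use induction on $n=\dim X$, the case $n=0$ being clear. By the inductive hypothesis, $\delta$ of a class depends only on its restriction to the generic points of the $n$-dimensional components. Since $\delta$ commutes with pushforward, it suffices to treat a simple self-dual module $M$ whose support is a connected projective manifold $Y$ of dimension $n$, and we may replace $Y$ by any smooth projective modification. By the resolution of turning points, due to Kedlaya \cite{Ke} and Mochizuki \cite[Chapter 16]{M1}, we may assume that $M(*D)$ is a good meromorphic connection for a simple normal crossing divisor $D$. That is, for some $m$ it becomes unramifiedly good after one extracts $m$-th roots of the local equations of the $D_j$.

Choose finitely many rational functions which include local equations of all $D_j$ at all points. Adjoin their $m$-th roots to $\bC(Y)$, and let $\pi:Y'\to Y$ be a smooth projective model of this field such that $D'=\pi^{-1}(D)$ is a simple normal crossing divisor. Let $\widetilde M$ be the minimal extension of the pullback of $M(*D)$. Then $\widetilde M(*D')$ is unramifiedly good. Generically, the direct image of $\widetilde M$ is an orthogonal sum of $\deg\pi$ modules of the form $M\otimes f^{1/m}$. By Corollary \ref{twist},
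\[\pi_*\delta(\widetilde M)=\deg\pi\cdot\delta(M).\]
So, replacing $M$ by the simple self-dual constituents of $\widetilde M$, we may assume that $M(*D)$ is unramifiedly good.

Choose general very ample divisors $H_1,H_2$ with $D+H_1\sim H_2$, and add them to $D$. Then there is a rational function $f$ as in Remark \ref{generic}, and $M\otimes f^s$ is clean for some real $s$. By Corollary \ref{twist} and Theorem \ref{cleanH}, $\delta(M)=\delta(M\otimes f^s)=0$.
\end{proof}

\begin{remark}
Parts (b) and (c) of Theorem \ref{main} give \eqref{H0} for projective $X$. For compact $X$, Chow's lemma and induction on the support show that $K_0(\MHM(X))$ is generated by pushforwards from projective varieties. So we recover \cite[Theorem A]{Tan}, and with it Conjecture \ref{conj}.
\end{remark}

\begin{thebibliography}{KPW}

\bibitem[AMS]{AMS} M. Aligholi, L. Maxim, J. Sch\"urmann, \emph{Around a class version of the Hodge index theorem for singular varieties}, arXiv:2511.08780.

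\bibitem[BJ]{BJ} S. Baaj, P. Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris 296 (1983).

\bibitem[BB]{BB} A. Beilinson, J. Bernstein, \emph{A proof of Jantzen conjectures}, Adv. Soviet Math. 16 (1993).

\bibitem[BSY]{BSY} J.-P. Brasselet, J. Sch\"urmann, S. Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010).

\bibitem[CS]{CS} S. Cappell, J. Shaneson, \emph{Stratifiable maps and topological invariants}, J. Amer. Math. Soc. 4 (1991).

\bibitem[DV]{DV} D. Davis, K. Vilonen, \emph{Mixed Hodge modules and real groups}, arXiv:2202.08797.

\bibitem[De]{De} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).

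\bibitem[ES]{ES} H. Esnault, C. Sabbah, \emph{Good lattices of algebraic connections}, Doc. Math. 24 (2019).

\bibitem[FPS]{FPS} J. Fern\'andez de Bobadilla, I. Pallar\'es, M. Saito, \emph{Hodge modules and cobordism classes}, arXiv:2103.04836.

\bibitem[He]{He} P. Henrici, \emph{Bounds for iterates, inverses, spectral variation and fields of values of non-normal matrices}, Numer. Math. 4 (1962).

\bibitem[HR]{HR} N. Higson, J. Roe, \emph{Analytic $K$-homology}, Oxford University Press, 2000.

\bibitem[Ke]{Ke} K. Kedlaya, \emph{Good formal structures for flat meromorphic connections, II: excellent schemes}, J. Amer. Math. Soc. 24 (2011).

\bibitem[KPW]{KPW} I. Kim, P. Pansu, X. Wan, \emph{On possible values of the signature of flat unitary bundles over compact surfaces}, arXiv:2609.15549.

\bibitem[Ma]{Ma} Ph. Maisonobe, \emph{Filtration relative, l'id\'eal de Bernstein et ses pentes}, Rend. Semin. Mat. Univ. Padova 150 (2023).

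\bibitem[Me]{Me} W. Meyer, \emph{Die Signatur von lokalen Koeffizientensystemen und Faserb\"undeln}, Bonn. Math. Schr. 53 (1972).

\bibitem[M1]{M1} T. Mochizuki, \emph{Wild harmonic bundles and wild pure twistor $D$-modules}, Ast\'erisque 340 (2011).

\bibitem[M2]{M2} T. Mochizuki, \emph{Mixed twistor $\sD$-modules}, Lecture Notes in Math. 2125, Springer, 2015.

\bibitem[M3]{M3} T. Mochizuki, \emph{Holonomic $\sD$-modules with Betti structure}, M\'em. Soc. Math. Fr. 138--139 (2014).

\bibitem[MS]{MS} T. Monteiro Fernandes, C. Sabbah, \emph{On the de Rham complex of mixed twistor $\sD$-modules}, Int. Math. Res. Not. (2013).

\bibitem[Sa1]{Sa1} C. Sabbah, \emph{Polarizable twistor $\sD$-modules}, Ast\'erisque 300 (2005).

\bibitem[Sa2]{Sa2} C. Sabbah, \emph{Introduction to Stokes structures}, Lecture Notes in Math. 2060, Springer, 2013.

\bibitem[Si]{Si} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

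\bibitem[Tan]{Tan} S. Tan, \emph{Hirzebruch classes and $L$-classes of mixed Hodge modules}, arXiv:2612.22687.

\bibitem[Vo]{Vo} D. Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. 120 (1984).

\end{thebibliography}

\end{document}
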